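\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\EltOf}{\textnormal{\textsc{EltOf}}}
\newcommand{\SetOf}{\textnormal{\textsc{SetOf}}}
\newcommand{\Pos}{\textnormal{\textsc{Pos}}}
\newcommand{\Find}{\mathrm{Find}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}

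\title{The Query Complexity of Set Cover\\ at Every Approximation Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the number of adjacency-list queries needed to approximate set cover. Consider $m$ sets over $n$ elements with a minimum cover of size $k$. For all $2\le k\le K\le \min\{m,n\}/1000$, the query complexity of finding a cover of size at most $K$ is
\[
\tTh\left(\min_{p\in\{1,\dots,\lfloor K/k\rfloor\}}\frac{mk}{K-pk+1}\Big(\frac nk\Big)^{1/p}+\min\Big\{nk,\frac{mn}{K}\Big\}\right).
\]
For every fixed approximation factor $\alpha$, estimating the optimum has the same complexity, provided that $k$ is below $\min\{m,n\}$ by a polylogarithmic factor.

Indyk, Mahabadi, Rubinfeld, Vakilian and Yodpinyanee proved a lower bound of $\tOm(m(n/k)^{1/(2\alpha)})$ for $k$ up to about $n^{1/(4\alpha+1)}$. We show that for non-integer $\alpha$ the correct exponent is $1/\lfloor\alpha\rfloor$, for small and large $k$ alike. For an integer $\alpha\ge2$ the first term is instead $m\cdot\min\{k(n/k)^{1/\alpha},(n/k)^{1/(\alpha-1)}\}$. Our main construction hides one planted constraint system among many random ones, and it uses elements of logarithmically many different degrees to capture the behavior at integer factors.
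\end{abstract}

\section{Introduction}

An instance of Set Cover consists of $n$ elements and $m$ sets, and we assume that every element lies in some set. A \emph{cover} is a family of sets containing all the elements, and the \emph{optimum} is the least size of a cover. An instance may have $\Theta(mn)$ incidences, so one would like to find a good cover after reading only a small part of it.

Indyk, Mahabadi, Rubinfeld, Vakilian and Yodpinyanee~\cite{IMRVY} began the systematic study of this question. For optimum $k$ and constant $\varepsilon>0$, they obtained an $(\alpha+\varepsilon)$-approximation with $\tO(m(n/k)^{1/(\alpha-1)}+nk)$ queries for integers $\alpha\ge2$, and a $(1+\varepsilon)$-approximation with $\tO(mn/k)$ queries. Their main lower bound \cite[Theorem 3.1]{IMRVY} is that estimating the optimum within a factor $\alpha$ takes
\[
\tOm\big(m(n/k)^{1/(2\alpha)}\big)\text{ queries, when }2\le k\le\Big(\frac{n}{16\alpha\log m}\Big)^{1/(4\alpha+1)}.
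\]
For larger $k$ they proved a lower bound of $\tOm(mn/k)$, which applies to $\alpha\le1.01$ and to algorithms that output a cover. This leaves open the correct exponent, the complexity for most values of $k$, and whether estimation becomes easier than finding a cover as $k$ grows. We answer these questions.

\mypar{Data access model.}
We use the oracles of~\cite{IMRVY}. Each set has a list of its elements and each element has a list of the sets containing it, in arbitrary order. The queries $\EltOf(S,i)$ and $\SetOf(e,i)$ return the $i$th entry of the respective list, or $\bot$ if the list is shorter. We count queries only and do not restrict computation. The notation $\tO,\tOm,\tTh$ hides a fixed power of $\log(mn)$.

\subsection{Overview of our results}

Let $\Find(m,n,k,K)$ be the least number of queries with which a randomized algorithm can output a cover of size at most $K$ on every instance with optimum $k$. Let $\Gap(m,n,k,K)$ be the least number needed to distinguish optimum $k$ from optimum greater than $K$. In both cases the success probability must be at least $2/3$. With $p$ ranging over integers, define
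\[
\Psi=\min_{1\le p\le K/k}\ \frac{mk}{K-pk+1}\Big(\frac nk\Big)^{1/p},
\qquad
V=\min\Big\{nk,\frac{mn}{K}\Big\}.
\]

\begin{theorem}\label{thm:find}
For all integers $2\le k\le K\le\min\{m,n\}/1000$,
\[\Find(m,n,k,K)=\tTh(\Psi+V).\]
\end{theorem}

No relation between $m$ and $n$ is assumed. The ratio $K/k$ may be $1$, $1+o(1)$, a constant, or polynomially large.

\begin{theorem}\label{thm:gap}
There is an absolute constant $\gamma$ with the following property. Let $2\le k\le K$ and $r=\lfloor K/k\rfloor$, and suppose that $m/k$ and $(n/k)^{1/r}$ are both at least $\log_2^\gamma(mn)$. Then $\Gap(m,n,k,K)$ is $\tO(\Psi+V)$ and $\tOm(\Psi+(2r)^{-O(r)}V)$.
\end{theorem}

Fix $\alpha$ and take $K=\lfloor\alpha k\rfloor$. The $p$th term in $\Psi$ is $\Theta(m(n/k)^{1/p})$ if $p<\alpha$, and it is $mk(n/k)^{1/\alpha}$ if $p=\alpha$. This gives the following.

\begin{corollary}\label{cor:alpha}
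For every fixed $\alpha\ge1$ and $2\le k\le\min\{m,n\}/\log^{O(\alpha)}(mn)$, computing an $\alpha$-approximate cover and distinguishing optimum $k$ from optimum greater than $\alpha k$ both have the query complexity given in Table~\ref{tab}.
\end{corollary}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}
\hline
Approximation factor & Query complexity\\
\hline\hline
$\alpha=1$ & $\tTh(mn)$\\ \hline
$1<\alpha<2$ & $\tTh(mn/k)$\\ \hline
integer $\alpha\ge2$ & $\tTh\big(m\min\{k(n/k)^{1/\alpha},(n/k)^{1/(\alpha-1)}\}+\min\{nk,mn/k\}\big)$\\ \hline
non-integer $\alpha>2$ & $\tTh\big(m(n/k)^{1/\lfloor\alpha\rfloor}+\min\{nk,mn/k\}\big)$\\ \hline
\end{tabular}
\caption{The complexity for a fixed factor $\alpha$. Constant factors may depend on $\alpha$.}
\label{tab}
\end{table}

For example, if $k\ge n^{1/3}$, a $2$-approximation costs as much as a $1.01$-approximation, up to polylogarithmic factors. A $2.01$-approximation needs only $\tO(m\sqrt{n/k}+nk)$ queries.

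We do not determine the complexity of \emph{estimation} for general unbounded $K/k$. It can be polynomially smaller than $\Psi+V$ (Remark~\ref{rem:sep}).

\subsection{Related work}

The closest work is~\cite{IMRVY}. Besides the bounds above, it shows that verifying a given cover of size $k$ can take $\Omega(nk)$ queries. Nguyen and Onak~\cite{NO} and Yoshida, Yamamoto and Ito~\cite{YYI} estimate the optimum of bounded-degree instances with an additional additive error. Recent work on sub-linear Set Cover treats local computation algorithms~\cite{MRRS} and the estimation of $n$ minus the optimum~\cite{MRTV}.

Set sampling and element sampling come from streaming algorithms~\cite{DIMV,HIMV}. Assadi~\cite{Assadi} extended a communication bound of Nisan~\cite{Nisan} to an $\tOm(mn^{1/\alpha})$ space lower bound for multi-pass streaming, and gave a matching $(\alpha+\varepsilon)$-approximation for integer $\alpha$. See~\cite{AS} for the dependence on the number of passes. The hard instances of~\cite{Assadi} have constant optimum. They consist of many pairs of sets that nearly cover the universe, one of which may cover it fully. Our layers play the role of those pairs.

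To handle large $k$ we use an idea of Bogdanov, Obata and Trevisan~\cite{BOT}: an expanding system of linear equations with a planted solution looks uniformly random. Yoshida~\cite{Yoshida} used this idea with constraints defined by linear codes, as we do.

\subsection{Overview of the algorithm}

The upper bound needs no new technique. It is the algorithm of~\cite{IMRVY} with retuned parameters, in the spirit of~\cite{Assadi}. We run $p$ rounds of element sampling, each adding at most $k$ sets. The remaining budget of $K-pk$ sets is spent at random, which covers all elements of degree above roughly $m/(K-pk+1)$. The contribution of this paper is to show that the best choice of $p$ is always optimal.

\subsection{Overview of the lower bounds}

Write $K=rk+s$ with $0\le s<k$, and ignore logarithmic factors.

\mypar{The exponent $1/r$.}
We divide the sets into about $m/k$ \emph{layers}. A layer has $k$ variables, and its sets are the variable--value pairs. Every element imposes one clause on every layer. With probability $1-\delta$ the clause is satisfied by every assignment, and otherwise it is a random \emph{active} clause. An assignment to one layer thus uses $k$ sets and leaves a $\delta$ fraction of the elements uncovered. If $\delta^r$ is well above $k/n$, then $r$ assignments do not give a cover. In a yes-instance, the active clauses of one unknown layer have a planted solution. To notice it, an algorithm must see about $k$ active clauses of that layer. This costs $k/\delta$ queries per layer, or $m(n/k)^{1/r}$ in total.

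\mypar{Factors close to an integer.}
We can make a clause $k/x$ times more expensive to read by hiding it among \emph{filler} sets. The drawback is that about $x$ fillers then cover all such elements. We therefore use one class of elements for each power of two $x$. A family with few fillers fails on a class whose clauses are very expensive. A family with about $x\gg s$ fillers has too little budget left to complete its $r$th assignment, and it fails on class $x$.

\mypar{The remaining cases.}
The same construction with a single layer gives the term $V$ for estimation. Two simpler constructions extend the bound for finding a cover to all values of $K$.

\section{Preliminaries for the Lower Bounds}\label{sec:prelim}

Throughout, $K=rk+s$ with $0\le s<k$, and
\[
N=n/k,\qquad \ell=\log_2(mn),\qquad \Gamma=\ell^\gamma,\qquad n_0=\lfloor n/4\rfloor,\qquad m_0=\lfloor m/2\rfloor,
\]
where $\gamma$ is a sufficiently large absolute constant. All our lower bounds have $2\le k\le n/4$. We may assume that on every input an algorithm respects its query bound and outputs at most $K$ sets.

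\mypar{Normalization.}
In proving lower bounds we may assume that
\begin{equation}\label{eq:norm}
r\ge2\quad\text{or}\quad s+1\ge k/2.
\end{equation}
Otherwise let $t=k-\max\{2,s+1\}$. Adding $t$ new elements, each in its own new singleton set, reduces either problem with parameters $(m-t,n-t,k-t,K-t)$ to the same problem with parameters $(m,n,k,K)$. The smaller parameters satisfy \eqref{eq:norm} and inherit the hypotheses of our theorems. They have the same $s$ and still have $r=1$, so $\Psi=mn/(s+1)\ge V$ changes by only a constant factor.

\medskip
It is convenient to specify only the lists of the elements.

\begin{definition}[List instance]
A \emph{list instance} has at most $n_0$ elements and at most $m_0$ sets. The sets are colored with $k$ colors, all of which are used. Every element has a nonempty list of the distinct sets containing it. The names, the colors and the lengths of the lists are public. The allowed queries are $\SetOf(e,i)$ and $\Pos(e,S)$, where the latter returns the position of $S$ in the list of $e$, or $\bot$ if $e\notin S$. A \emph{rainbow cover} is a cover consisting of one set of each color.
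\end{definition}

The next lemma is a systematic use of the swap operation of~\cite{IMRVY}.

\begin{lemma}\label{lem:list}
Every list instance $I$ extends to a Set Cover instance $\hat I$ with exactly $m$ sets and $n$ elements such that:
\begin{enumerate}
\item[(a)] each query to $\hat I$ can be answered with at most one query to $I$;
\item[(b)] every cover of $\hat I$ contains a cover of $I$;
\item[(c)] if $I$ has a rainbow cover, then the optimum of $\hat I$ is exactly $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF$ be the sets of $I$. Put $b(S)=0$ if $S$ has color $1$, and $b(S)=1$ otherwise. For each element $e$ add two twins $e^0,e^1$. Bring the number of elements up to $n$ by adding \emph{markers}. There are at least $n/4\ge k$ markers; color them so that every color is used. A marker belongs to exactly the sets of $\cF$ of its color. Add sets $J_1,\dots,J_{m-|\cF|}$; there are at least as many of these as entries in any list of $I$.

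Original elements keep their lists, and markers have fixed lists. The other lists are as follows, with elements and sets enumerated in a fixed order.
\begin{itemize}
\item The list of $S\in\cF$ has two entries for each original $e$, followed by the markers in $S$. The first entry is $e$ if $e\in S$, and $e^{b(S)}$ otherwise. The second is $e^{1-b(S)}$.
\item The list of $J_i$ has one entry for each original $e$ whose list has length at least $i$. The entry is $e^{b(S)}$, where $S=\SetOf(e,i)$.
\item The list of $e^b$ has one entry for each $S\in\cF$. The entry is $J_{\Pos(e,S)}$ if $b(S)=b$ and $e\in S$, and it is $S$ otherwise.
\end{itemize}
These lists are mutually consistent, and (a) and (b) are immediate. A rainbow cover contains all markers. Its set of color $1$ contains every $e^1$, and its set of color $2$ contains every $e^0$. Since the markers alone require $k$ sets, (c) follows.
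\end{proof}

It therefore suffices to prove lower bounds for list instances, with a rainbow cover in each yes-instance.

\begin{definition}[Cells]\label{def:cells}
Suppose that a random list instance is determined by independent \emph{secrets}, one for each of a collection of \emph{cells}, and that each query belongs to one cell. Suppose also that each query of cell $c$ returns a fixed default answer unless it \emph{hits}. Here hitting is an event that depends only on the secret of $c$ and has probability at most $\pi_c$.

Cell $c$ is \emph{opened} by its first query that hits or by its $\lceil1/(2\pi_c)\rceil$th query, whichever comes first. The \emph{history} of a deterministic algorithm records its queries, their answers, and the secret of each cell at the moment it is opened.
\end{definition}

Conditioned on a history, the secret of an unopened cell has its original distribution conditioned on the queries made so far to that cell not hitting. This follows from the independence of the secrets.

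\begin{lemma}\label{lem:open}
If $Q_c$ is the number of queries that a deterministic algorithm makes to cell $c$, then $\Pr[c\text{ is opened}]\le4\pi_c\,\E[Q_c]$.
\end{lemma}

\begin{proof}
An unopened cell has received fewer than $1/(2\pi_c)$ queries, so its secret is conditioned on an event of probability more than $1/2$. Its next query therefore hits with conditional probability at most $2\pi_c$. Thus $c$ is opened by a hit with probability at most $2\pi_c\E[Q_c]$. By Markov's inequality, also $\Pr[Q_c\ge1/(2\pi_c)]\le2\pi_c\E[Q_c]$.
\end{proof}

\section{Lower Bounds for the Set Cover Problem}\label{sec:main}

In this section we assume
\begin{equation}\label{eq:hyp}
m/k\ge\Gamma\qquad\text{and}\qquad N^{1/r}\ge\Gamma.
\end{equation}
In particular $r\le\ell$. Define
\[
\tau=\min\Big\{\frac{k}{s+1}N^{1/r},\ N^{1/(r-1)}\Big\},
\]
omitting the second term if $r=1$. The choices $p=r$ and $p=r-1$ show that $\Psi\le m\tau$. Hence the next two theorems give the lower bound of Theorem~\ref{thm:gap}.

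\begin{theorem}\label{thm:first}
Under \eqref{eq:hyp}, both $\Gap(m,n,k,K)$ and $\Find(m,n,k,K)$ are $\tOm(m\tau)$.
\end{theorem}

\begin{theorem}\label{thm:second}
Under \eqref{eq:hyp}, $\Gap(m,n,k,K)=\tOm\big((32r)^{-30r}\,V\big)$.
\end{theorem}

Both follow from one construction, with different parameters. Let $q$ be the least power of two that is at least $\max\{32,2r+2\}$, and put
\[
w=\lceil7q\ln q\rceil,\qquad\Lambda=q^{15}.
\]
Then $q\le32r$, $q\le w\le q^2$, $\exp(2w/q)\le\Lambda$ and $K+1\le qk/2$. Each of $r,q,w,\Lambda$ is at most a fixed power of $\ell$, independent of $\gamma$. We may therefore take $\Gamma$ to exceed any fixed polynomial in these quantities and $\ell$.

\subsection{Construction of the Null Distribution $\cD_0$}

The parameters are integers $L,F$ with $L(F+qk)\le m_0$ and, for each element $e$, an integer $D_e$ with $w\le D_e\le F$ and a probability $\delta_e\in(0,1]$.

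There are $L$ layers. Layer $j$ consists of $F$ \emph{fillers}, of color $1$, and $qk$ \emph{literals} $S_{j,u,a}$ for $u\in[k]$ and $a\in\Fq$. We call $u$ the \emph{variable} of this literal, and we use $u$ as its color.

The list of $e$ is the concatenation of $L$ segments of $D_e$ slots each. Segment $j$ is the cell $(e,j)$. In $\cD_0$ the cells are generated independently as follows.
\begin{enumerate}
\item Fill the slots with a uniformly random sequence of $D_e$ distinct fillers of layer $j$. These are the \emph{defaults}.
\item Choose a uniformly random sequence of $w$ distinct \emph{hidden slots}. Independently, choose a uniformly random \emph{scope} $(u_1,\dots,u_w)\in[k]^w$.
\item Independently, declare the cell \emph{active} with probability $\delta_e$, and \emph{trivial} otherwise.
\item If the cell is trivial, overwrite its first $q$ hidden slots with the literals $S_{j,u_1,a}$, $a\in\Fq$.
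\item If the cell is active, choose uniformly random \emph{values} $(a_1,\dots,a_w)\in\Fq^w$. For $i=1,\dots,w$, overwrite the $i$th hidden slot with $S_{j,u_i,a_i}$, unless this literal has already been placed in the cell.
\end{enumerate}

\subsection{The Planted Distributions $\cD_1,\dots,\cD_L$}

We plant a solution using the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:code}
There are $g_1,\dots,g_w\in\Fq^6$ and $h_1,\dots,h_w\in\Fq$ such that any three of the $g_i$ are linearly independent, and every $\xi\in\Fq^6$ satisfies $\langle g_i,\xi\rangle=h_i$ for some $i$.
\end{lemma}

The distribution $\cD_j$ differs from $\cD_0$ only in the values of the active cells of layer $j$. Choose a uniform $y\in\Fq^k$. For each such cell, choose an independent uniform $\xi\in\Fq^6$ and set
\begin{equation}\label{eq:plant}
a_i=y_{u_i}+\langle g_i,\xi\rangle-h_i\qquad(i=1,\dots,w).
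\end{equation}
Then $\{S_{j,u,y_u}:u\in[k]\}$ is a rainbow cover. Indeed, a trivial cell of layer $j$ contains all literals of some variable, and an active cell has $a_i=y_{u_i}$ for some $i$.

\subsection{Bounding the Probability of Detection}

Put $\pi_e=w/\min\{k,D_e\}$ and $\mu=\max_e\pi_e\delta_e$.

\begin{lemma}\label{lem:detect}
Suppose that a randomized algorithm makes at most $Q\le Lk/(10^6w^2\mu)$ queries. Let $\Delta_j$ be the total variation distance between its outputs on $\cD_0$ and on $\cD_j$. Then $\frac1L\sum_{j=1}^L\Delta_j\le0.02$.
\end{lemma}

\begin{proof}
By convexity we may fix the coins of the algorithm and all the defaults. The secret of a cell consists of its hidden slots, its scope, its type (active or trivial) and, if it is active, its values.

A $\SetOf$ query belongs to the cell containing its slot, and it hits if that slot is hidden. A query $\Pos(e,S)$ with $S$ in layer $j$ belongs to cell $(e,j)$. It hits if $S$ is the default of a hidden slot, or if $S$ is a literal whose variable is in the scope. Under $\cD_0$ this is the setting of Definition~\ref{def:cells}, with hit probability at most $\pi_e$. We define openings and histories in the same way under $\cD_j$.

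Call a collection of cells \emph{expanding} if, for every $b\ge1$, the scopes of any $b$ of them contain more than $(w-2)b$ distinct variables. Let $B_j$ be the event that the opened active cells of layer $j$ are not expanding. This event is determined by the final history.

\mypar{Expanding cells do not reveal the planting.}
Fix the hidden slots, scopes and types of all cells; these have the same distribution under $\cD_0$ and $\cD_j$. We claim that under $\cD_j$ the values of any expanding collection of active cells of layer $j$ are jointly uniform.

By \eqref{eq:plant}, the values are an affine function of $y$ and of the vectors $\xi$. If this function is not surjective, there is a nonzero array $(\lambda_{c,i})$, indexed by the cells $c$ of the collection and by $i\in[w]$, such that
\[
\sum_i\lambda_{c,i}\,g_i=0\ \text{ for each cell }c,
\qquad
\sum_{(c,i):\,u_{c,i}=u}\lambda_{c,i}=0\ \text{ for each variable }u.
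\]
Suppose that its support meets $b$ cells and has $M$ positions. The first condition gives $M\ge4b$. By the second, a variable that occurs at a position of the support occurs at two such positions at least. So these $b$ scopes contain at most $wb-M/2\le(w-2)b$ distinct variables. This contradiction proves the claim.

The occurrence of a given history is a condition on the hidden slots, scopes and types, together with prescribed values in the active cells that it opens. By the claim, every history outside $B_j$ has the same probability under $\cD_0$ and $\cD_j$. Hence $\Delta_j\le\Pr_{\cD_0}[B_j]$. From now on all probabilities refer to $\cD_0$.

\mypar{Few active cells are opened in a typical layer.}
Let $X_j$ be the number of opened active cells of layer $j$, and let $R=\lfloor k/(2000w^2)\rfloor$. Hitting does not depend on the type or values of a cell, and until the cell is opened all its answers are defaults. So the event that a cell is opened is independent of its type. Lemma~\ref{lem:open} now gives $\sum_j\E[X_j]\le4\mu Q$, and therefore
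\begin{equation}\label{eq:few}
\frac1L\sum_j\Pr[X_j>R]\le\frac{4\mu Q}{L(R+1)}\le0.008.
\end{equation}

\mypar{The first $R$ opened active cells are expanding.}
Fix $j$. There is nothing to prove if $R=0$, so assume $k\ge2000w^2$. Consider the moment at which an active cell of layer $j$ is opened, and condition on the history before that query. The scope is a priori independent of the hidden slots and of the type. The earlier queries to the cell thus affect its distribution only by excluding at most $1/(2\pi_e)\le k/(2w)$ variables.

If the opening query hits through a variable $u$, condition also on the first position $i$ with $u_i=u$, and call that position \emph{forced}. In all other cases no position is forced. The opening query excludes at most one further variable from each unforced position. So the unforced positions are independent, and each is uniform on a set of at least $k/2$ variables.

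Expose the scopes in order of opening, one position at a time, with the forced position first. Fix $b$ indices in $[R]$, and consider the opened active cells of layer $j$ with these indices. If they exist and contain at most $(w-2)b$ distinct variables, then at least $2b$ of their positions repeat a variable exposed earlier in these same cells. At least $b$ of those positions are unforced. An unforced position is such a repeat with conditional probability at most $2wb/k$. A union bound over the indices and over $b$ positions shows that the first $\min\{R,X_j\}$ cells fail to be expanding with probability at most
\[
\sum_{b\ge1}\binom Rb\binom{wb}{b}\Big(\frac{2wb}{k}\Big)^b
\le\sum_{b\ge1}\Big(\frac{2\mathrm e^2w^2R}{k}\Big)^b<0.01.
\]
Together with \eqref{eq:few}, this proves the lemma.
\end{proof}

\subsection{Bounding the Probability of Coverage}

Let $\cC$ be a family of at most $K$ sets, with $\beta_jk$ literals in layer $j$. We say that $\cC$ is \emph{concentrated on layer $j$} if $\beta_j>q/(2w)$. Since $K<qk/2$, it is concentrated on fewer than $w$ layers. Define
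\[
\Pi(\cC,\delta)=\prod_{j=1}^L\big(1-(1-\delta)\min\{1,\beta_j\}\big).
\]

\begin{lemma}\label{lem:miss}
Suppose that $\cC$ has $f$ fillers and $fD_e\le F/2$. Then under $\cD_0$,
\[
\Pr[\cC\text{ does not cover }e]\ge\tfrac14\Lambda^{-2r}\,\Pi(\cC,\delta_e).
\]
If $\cC$ is not concentrated on layer $j$, the same bound holds under $\cD_j$ conditioned on any $y$.
\end{lemma}

\begin{proof}
A given filler is a default of $e$ with probability $D_e/F$. So with probability at least $1/2$, no default of $e$ is in $\cC$. The literals of $e$ are independent of its defaults and independent across layers.

In an unplanted layer $j$, no literal of $e$ is in $\cC$ with probability at least
\[
(1-\delta_e)(1-\min\{1,\beta_j\})+\delta_e(1-\beta_j/q)^w
\ \ge\ \Lambda^{-\beta_j}\big(1-(1-\delta_e)\min\{1,\beta_j\}\big).
\]
Here we used $\beta_j/q\le1/2$, which gives $(1-\beta_j/q)^w\ge\exp(-2w\beta_j/q)\ge\Lambda^{-\beta_j}$.

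In the planted layer, each pair $(u_i,a_i)$ is uniform given $y$, because $g_i\ne0$. A given literal of that layer therefore contains $e$ with probability at most $\max\{1/k,w/(qk)\}=w/(qk)$. If $\cC$ is not concentrated there, it avoids the literals of $e$ in that layer with probability at least $1/2$.

Multiply these bounds and use $\sum_j\beta_j\le r+1\le2r$.
\end{proof}

The product $\Pi$ is smallest when the literals fill the layers one at a time. This gives the next lemma, also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:product}
Let $p\ge0$ be an integer and let $a>0$. If $\cC$ has at most $(p+1)k-a$ literals, then $\Pi(\cC,\delta)\ge\delta^p\min\{1,a/k\}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:first}}

Assume \eqref{eq:norm}, and put $T=\tau/\Gamma$. Let $F$ be the least power of two that is at least $4w(K+1)$, and let $L=\lfloor m_0/(F+qk)\rfloor$. Since $F+qk\le5wqk$, \eqref{eq:hyp} gives
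\[
L\ge\frac{m}{20wqk}\ge100w.
\]
For each $x\in\{1,2,4,\dots\}$ with $x\le K+1$, create a \emph{class} of $\lfloor n_0/\ell\rfloor\ge n/(5\ell)$ elements. There are at most $\ell$ classes. The elements of class $x$ have
\[
D_e=\frac{F}{4x},\qquad\delta_e=\min\Big\{1,\frac{K+1}{xT}\Big\}.
\]
Note that $D_e$ is an integer and $D_e\ge w$. Since $x\min\{k,D_e\}\ge k$, we have
\[
\mu\le\frac{w(K+1)}{kT}\le\frac{wq}{T}.
\]

\begin{lemma}\label{lem:sound}
With probability at least $0.99$, an instance from $\cD_0$ has no cover of size at most $K$. For each $j\ge1$, with probability at least $0.99$, every cover of size at most $K$ of an instance from $\cD_j$ is concentrated on layer $j$.
\end{lemma}

\begin{proof}
Fix a family $\cC$ of at most $K$ sets, $f$ of which are fillers. For the second statement, fix $y$ and assume that $\cC$ is not concentrated on layer $j$. Consider the class $x$ with $x\le f+1<2x$. Its elements satisfy $fD_e\le F/2$. Let $\delta$ be their common value of $\delta_e$, and put $\rho=(K+1)/x\ge1$. We claim that
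\begin{equation}\label{eq:pi}
\Pi(\cC,\delta)\ge\frac{(\Gamma/2)^{r/2}}{2N}.
\end{equation}
If $\delta=1$, the left side is $1$ and the claim follows from \eqref{eq:hyp}. Otherwise $\delta=\rho/T$. The number of literals in $\cC$ is at most
\[
K-f=(r+1)k-(k-s+f)=rk-(f-s).
\]
We apply Lemma~\ref{lem:product} in three cases. In the last two, $r\ge2$ by \eqref{eq:norm}.

\emph{Case 1: $s+1\ge k/2$.} Take $p=r$ and $a=k-s+f\ge f+1\ge x$. Then $\min\{1,a/k\}\ge1/\rho$. Since $T\le2N^{1/r}/\Gamma$,
\[
\Pi(\cC,\delta)\ge\rho^{r-1}T^{-r}\ge\frac{(\Gamma/2)^r}{N}.
\]

\emph{Case 2: $s+1<k/2$ and $f\le2s$.} Take $p=r$ and $a=k-s+f\ge k/2$. Here $\rho\ge k/(2(s+1))$ and $T\le kN^{1/r}/((s+1)\Gamma)$, so
\[
\Pi(\cC,\delta)\ge\frac12\Big(\frac{\rho}{T}\Big)^r\ge\frac{(\Gamma/2)^r}{2N}.
\]

\emph{Case 3: $s+1<k/2$ and $f\ge2s+1$.} Take $p=r-1$ and $a=f-s\ge(f+1)/2\ge x/2$. Then $\min\{1,a/k\}\ge1/(2\rho)$. Since $T\le N^{1/(r-1)}/\Gamma$,
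\[
\Pi(\cC,\delta)\ge\frac12\rho^{r-2}T^{-(r-1)}\ge\frac{\Gamma^{r-1}}{2N}.
\]

This proves \eqref{eq:pi}. By Lemma~\ref{lem:miss}, each element of class $x$ is uncovered with probability at least
\[
\frac1{8N}\Big(\frac{\sqrt{\Gamma/2}}{\Lambda^2}\Big)^r\ge\frac{20\ell^3}{N}\ge\frac{10K\ell^2}{n},
\]
where we took $\gamma$ so large that $\sqrt{\Gamma/2}\ge160\ell^3\Lambda^2$. These events are independent for different elements. Hence $\cC$ covers class $x$ with probability at most $\exp(-2K\ell)$. There are at most $m^K\le\exp(K\ell)$ families, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Lemma~\ref{lem:detect} applies to every algorithm that makes at most
\[
\frac{mT}{2\cdot10^7\,w^4q^2}=\tOm(m\tau)
\]
queries. We show that such an algorithm solves neither problem.

An algorithm for the gap problem answers ``optimum $k$'' with probability at least $2/3$ on each $\cD_j$, $j\ge1$. By Lemma~\ref{lem:sound}, it does so with probability at most $1/3+0.01$ on $\cD_0$. This contradicts Lemma~\ref{lem:detect}.

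For an algorithm that finds a cover, let $A_j$ be the event that its output is concentrated on layer $j$. Lemma~\ref{lem:sound} gives $\Pr_{\cD_j}[A_j]\ge2/3-0.01$ for every $j\ge1$. On the other hand, $\frac1L\sum_j\Pr_{\cD_0}[A_j]\le w/L\le0.01$. This again contradicts Lemma~\ref{lem:detect}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

Take $L=1$, $F=\lfloor m/4\rfloor$, and $n_0$ elements, all with
\[
D_e=D=\Big\lfloor\frac F{2K}\Big\rfloor,\qquad\delta_e=\delta=\frac{8K\ell\Lambda^{2r}}{n_0}.
\]
By \eqref{eq:hyp}, we have $F+qk\le m_0$, $D\ge w$ and $\delta\le1$. With one layer, $\Pi(\cC,\delta)\ge\delta$ for every $\cC$. By Lemma~\ref{lem:miss}, under $\cD_0$ a fixed family of at most $K$ sets misses each element independently with probability at least $2K\ell/n_0$. As before, a union bound shows that with probability at least $0.99$ there is no cover of size at most $K$.

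Every instance from $\cD_1$ has a rainbow cover. By Lemma~\ref{lem:detect}, the number of queries must therefore exceed
\[
\frac{k\min\{k,D\}}{10^6w^3\delta}=\tOm\big(\Lambda^{-2r}\,n\min\{k,m/K\}\big).
\]
Finally, $\Lambda^{2r}\le(32r)^{30r}$. \qed

\section{A Sub-Linear Algorithm for the Set Cover Problem}\label{sec:alg}

\begin{theorem}\label{thm:upper}
For $2\le k\le K\le\min\{m,n\}$, both $\Find(m,n,k,K)$ and $\Gap(m,n,k,K)$ are $\tO(\Psi+V)$.
\end{theorem}

We use the following variant of the algorithms of \cite[Section 4]{IMRVY}. For an integer $1\le p\le r$, put
\[
z=K-pk,\qquad d=\min\Big\{m,\Big\lceil\frac{8m\ell}{z+1}\Big\rceil\Big\},\qquad t=\lceil2k\ell N^{1/p}\rceil.
\]
An element is \emph{light} if it lies in at most $d$ sets, and \emph{heavy} otherwise. One query decides which.
\begin{enumerate}
\item Select $z$ independent uniformly random sets. Let $U$ be the set of all light elements.
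\item Repeat the following $p-1$ times, or until $U$ is empty. Draw $t$ independent uniform elements of $U$, read their lists, and compute a minimum cover of the sample. Fail if it has more than $k$ sets. Otherwise select these sets, read them, and remove their elements from $U$.
\item Fail if $|U|>kN^{1/p}$. Otherwise read the lists of all elements of $U$ and compute a minimum cover of $U$. Fail if it has more than $k$ sets. Otherwise select these sets, and output all selected sets.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the algorithm does not fail, it outputs at most $z+pk=K$ sets, and they cover all light elements. If $z=0$ there are no heavy elements. If $z\ge1$, Step 1 misses a given heavy element with probability at most $\exp(-zd/m)\le\exp(-4\ell)$. So on any instance, the algorithm outputs a non-cover with probability at most $\exp(-3\ell)$.

Suppose that the optimum is at most $k$. In a round of Step 2, a fixed family that leaves more than $|U|N^{-1/p}$ elements of $U$ uncovered covers the sample with probability at most $\exp(-2k\ell)$. There are at most $\exp(k\ell)$ families of at most $k$ sets. So, except with probability $p\exp(-k\ell)\le\exp(-\ell)$, every round shrinks $U$ by a factor of at least $N^{1/p}$. In that case $|U|\le nN^{-(p-1)/p}=kN^{1/p}$ in Step 3, and the algorithm does not fail. Thus the algorithm finds a cover with probability at least $2/3$. It also solves the gap problem, by reporting whether it failed.

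The number of queries is at most $n+pt(d+1)+(p-1)k(n+1)$. For $p=1$ this is $\tO(mn/(K-k+1))$. That bound is $\tO(\Psi)$ if $r=1$, and $\tO(mn/K)$ if $r\ge2$.

It remains to achieve $\tO(\Psi+nk)$. Take the $p$ that attains $\Psi$. If it exceeds $\lceil\ell\rceil$, replace it by $\lceil\ell\rceil$; this increases its term by a factor of at most $N^{1/\ell}\le2$. The number of queries is then $\tO(\Psi+nk)$. We run the cheaper of the two choices of $p$.
\end{proof}

Theorems~\ref{thm:first}, \ref{thm:second} and~\ref{thm:upper} together prove Theorem~\ref{thm:gap}.

\begin{remark}\label{rem:sep}
For large $K/k$, estimation can be easier than finding a cover, as is known in the streaming model~\cite{AKL}. Let $K\ge4k$ and define light elements using $z=\lfloor K/2\rfloor$. Some $z$ sets cover all heavy elements. So if the optimum exceeds $K$, every family of $k$ sets misses more than $K/4$ light elements. By a union bound, it suffices to sample $\lceil8nk\ell/K\rceil$ elements and test whether $k$ sets cover the light ones among them. Hence $\Gap=\tO(mnk/K^2)$. When $kK\ge m$, this is smaller than $V=mn/K$ by a factor of $K/k$, up to logarithmic factors.
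\end{remark}

\section{Lower Bounds for the Remaining Range of Parameters}\label{sec:rest}

We now remove assumption \eqref{eq:hyp} for the problem of finding a cover. Throughout this section, $2\le k\le K\le\min\{m,n\}/1000$.

\subsection{Hiding One Element}

As in the verification bound of~\cite{IMRVY} and the streaming bound of~\cite{AKL}, we make a single element exceptional.

\begin{lemma}\label{lem:elt}
$\Find(m,n,k,K)=\Omega(V)$.
\end{lemma}

\begin{proof}
Let $B=20K$, $d=\lfloor m_0/(4B)\rfloor$ and $n_1=B\lfloor n_0/B\rfloor$. Split $n_1$ elements into $B$ equal groups, and give each group its own $d$ fillers. Add sets $W_1,\dots,W_{k-1}$ and $\lfloor m_0/2\rfloor$ \emph{spare} sets. The set $W_u$ has color $u$, and all other sets have color $k$.

In the \emph{base instance}, the list of $e$ consists of the $d$ fillers of its group, with one uniformly random slot overwritten by a uniformly random $W_u$. These choices are independent. Each element is a cell. A query hits if it addresses the overwritten slot, the filler originally in that slot, or the chosen $W_u$. We may take $\pi=1/\min\{d,k-1\}$ for every cell.

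To obtain the \emph{modified instance}, choose a uniform element $e^*$ and a uniform spare set $S^*$. In the list of $e^*$, replace $W_u$ by $S^*$. Then $\{W_1,\dots,W_{k-1},S^*\}$ is a rainbow cover.

Fix the coins of an algorithm that makes at most $Q$ queries. Its run on the base instance is independent of $(e^*,S^*)$. Its run on the modified instance is identical unless the base run opens $e^*$ or asks $\Pos(e^*,S^*)$. By Lemma~\ref{lem:open}, this has probability at most
\[
\frac{4\pi Q}{n_1}+\frac{Q}{n_1\lfloor m_0/2\rfloor}\le\frac{5\pi Q}{n_1}.
\]
The output of the base run contains $S^*$ or a filler of the group of $e^*$ with probability at most $K/\lfloor m_0/2\rfloor+K/B\le0.1$. So the success probability on the modified instance is at most $0.1+5\pi Q/n_1$. Hence $Q=\Omega(n_1/\pi)=\Omega(n\min\{k,m/K\})$.
\end{proof}

\subsection{Hiding $k$ Sets}

\begin{lemma}\label{lem:sets}
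$\Find(m,n,k,K)=\Omega(mk/K)$.
\end{lemma}

\begin{proof}
Let $B=\lceil2K/k\rceil$ and $d=\lfloor m_0/(4K)\rfloor$. There are $k$ blocks, each with $B$ elements and $d$ \emph{columns}. Column $j$ of block $u$ consists of a set $W_{u,j}$ and a set $S_{e,j}$ for each element $e$ of the block. All these sets have color $u$. In total there are $kd(B+1)\le m_0$ sets.

Each block $u$ has an independent uniformly random secret column $j_u$. For $e$ in block $u$, slot $j$ of the list of $e$ holds $W_{u,j}$ if $j=j_u$, and $S_{e,j}$ otherwise. The sets $W_{u,j_u}$ form a rainbow cover. Every other set has at most one element. Hence a cover of size at most $K$ omits $W_{u,j_u}$ for at most $K/B\le k/2$ blocks.

Take the blocks as cells. Every query addresses one column, and it hits if that column is secret, so $\pi=1/d$. Given an algorithm with at most $Q$ queries, let it make one more query to the column of each set that it outputs. Whenever it succeeds, it has now opened at least $k/2$ cells. Lemma~\ref{lem:open}, averaged over the coins, gives $k/3\le4(Q+K)/d$. Thus $Q+K=\Omega(mk/K)$. By Lemma~\ref{lem:elt}, also $Q=\Omega(n)=\Omega(K)$, and the claim follows.
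\end{proof}

\subsection{Proof of Theorem~\ref{thm:find}}

Theorem~\ref{thm:upper} gives the upper bound, and Lemma~\ref{lem:elt} gives the lower bound $\Omega(V)$. It remains to prove the lower bound $\tOm(\Psi)$, for which we assume \eqref{eq:norm}.

If $m/k<\Gamma$, take $p=1$. Then $\Psi\le mn/(K-k+1)\le2mn/k\le2\Gamma n$. Since $V\ge n$, Lemma~\ref{lem:elt} suffices.

If $N^{1/r}<\Gamma$, take $p=\max\{1,\lfloor r/2\rfloor\}\ge r/3$. By \eqref{eq:norm}, $K-pk+1\ge K/4$. Hence $\Psi\le4\Gamma^3mk/K$, and Lemma~\ref{lem:sets} suffices.

Otherwise \eqref{eq:hyp} holds, and Theorem~\ref{thm:first} gives the lower bound $\tOm(m\tau)$, where $m\tau\ge\Psi$. \qed

\appendix
\section{Omitted Proofs from Section~\ref{sec:main}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Start with two independent vectors, and choose each further $g_i$ outside the span of every two earlier ones. This excludes at most $\binom w2q^2<q^6$ vectors, so it is always possible. Now choose the $h_i$ independently and uniformly. The expected number of $\xi$ with $\langle g_i,\xi\rangle\ne h_i$ for all $i$ is $q^6(1-1/q)^w\le q^{-1}<1$. So for some choice there is no such $\xi$.
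\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Put $b_j=\min\{1,\beta_j\}$ and $\theta=\max\{0,1-a/k\}<1$, so that $\sum_jb_j\le p+\theta$. The function $b\mapsto\log(1-(1-\delta)b)$ is concave on $[0,1]$. If two of the $b_j$ lie strictly between $0$ and $1$, we can therefore move them apart, keeping their sum, until one reaches $0$ or $1$, without increasing the product. So we may assume that $p'\le p$ of them equal $1$, at most one more is nonzero, and the rest are $0$.

If $p'<p$, the product is at least $\delta^{p'+1}\ge\delta^p$. If $p'=p$, the remaining coordinate is at most $\theta$, and the product is at least $\delta^p(1-\theta)=\delta^p\min\{1,a/k\}$.
\end{proof}

\end{document}
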